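\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{The critical boundary exponent for the chemotaxis system with logistic source under nonlinear Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Keller--Segel system with source $au-\mu u^2$ and boundary influx $\partial_\nu u=u^p$ in a smooth bounded domain of $\R^n$, $n\ge2$. Earlier results give boundedness for $p<\frac32$ in convex domains. We prove, without convexity and for both the parabolic-elliptic and the fully parabolic system, that $\frac32$ is exactly the largest exponent for which logistic damping can prevent blow-up. If $p=\frac32$, all solutions are bounded when $\mu$ is large, and every $\mu>\frac32$ suffices when chemotaxis is weak. If $p>\frac32$, then for every $\mu>0$ and every chemotactic sensitivity there are solutions of arbitrarily small initial mass that blow up on the boundary in finite time. For the parabolic-elliptic system with $p=\frac32$ we give an explicit condition on $\mu$, and we construct blow-up solutions showing that the constant $\frac32$ in the condition on $\mu$ cannot be lowered.
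\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and outward unit normal $\nu$. The subject of this paper is the system
\begin{equation}\label{KS}\tag{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+au-\mu u^2, & x\in\Omega,\ t\in(0,\Tm),\\
\tau v_t=\Delta v+\alpha u-\beta v, & x\in\Omega,\ t\in(0,\Tm),\\
\partial_\nu u=|u|^p,\quad \partial_\nu v=0, & x\in\partial\Omega,\ t\in(0,\Tm),\\
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
with $\alpha,\beta,a,\mu>0$, $\tau\ge0$, $\chi\in\R$ and $p>1$. We call the initial data \emph{admissible} if, for some $\gamma\in(0,1)$,
\[
0\le u_0,v_0\in C^{2+\gamma}(\bar\Omega),\qquad u_0\not\equiv0,\qquad
\partial_\nu u_0=u_0^p\ \text{ and }\ \partial_\nu v_0=0\ \text{ on }\partial\Omega .
\]
When $\tau=0$ we take $v_0=0$. Throughout, we write
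\[
k:=\alpha\max\{\chi,0\},\qquad d(x):=\operatorname{dist}(x,\partial\Omega).
\]
The equations go back to Keller and Segel \cite{KeS}. They describe cells of density $u$ that respond to a signal $v$ which they produce. In \eqref{KS} the cells also enter through the boundary at a superlinear rate.

Under the homogeneous condition $\partial_\nu u=0$, the effect of the logistic term has been studied extensively. For $\tau=0$, solutions are bounded if $\mu>\frac{n-2}{n}k$ \cite{TW}, and also in the case of equality \cite{HT,KaS}. For $\tau>0$ they are bounded if $n=2$ \cite{OTYM} or if $\mu$ is large \cite{Win,YCJZ}.

For $\chi=0$, problem \eqref{KS} is essentially the case $Q=2$ of
\begin{equation}\label{NBC}\tag{NBC}
U_t=\Delta U-\mu U^Q\ \text{ in }\Omega,\qquad \partial_\nu U=U^p\ \text{ on }\partial\Omega .
\end{equation}
Here $p=\frac{Q+1}2$ separates boundedness from blow-up, and at this exponent the size of $\mu$ decides \cite{CFQ,Qu,RT,AR}. In one dimension, with $Q=2$, the dividing value is $\mu=\frac32$ \cite{CFQ}. These results rest on the comparison principle and on the energy of \eqref{NBC}. Neither carries over to $\chi\ne0$.

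Le \cite{Le1} introduced \eqref{KS} and raised the following problem.

\medskip
\noindent\textbf{Main Question.} \emph{Up to which exponent $p$ can logistic damping exclude blow-up in \eqref{KS}?}
\medskip

\noindent For convex $\Omega$, boundedness is proved in \cite{Le1} in the following cases:
\begin{enumerate}
\item $\tau=0$, $\mu>\frac{n-2}n\chi\alpha$ and $p<\frac32$;
\item $\tau=0$, $n\ge3$, $\mu=\frac{n-2}n\chi\alpha$ and $p<1+\frac1n$;
\item $\tau=1$ and either $n=2$, $p<\frac32$, or $n=3$, $p<\frac75$ and $\mu$ large.
\end{enumerate}
The sequel \cite{Le2} reaches $p<\frac32$ for $\tau=1$ in convex domains of every dimension, by a proof that requires $\mu$ to be large. Whether blow-up occurs for $p\ge\frac32$ is left open in \cite[Remark 1.1]{Le1}. A different influx, of Robin type, is treated in \cite{BFTV}, where the blow-up results concern zero total flux. We know of no earlier result on boundedness or blow-up for \eqref{KS} with $\chi\ne0$ and $p\ge\frac32$.

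Scaling suggests what to expect. The substitution $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ preserves the balance of diffusion, chemotaxis and damping, and it preserves the boundary condition only if $p=\frac32$. At that exponent the constants must matter. The solutions $U=\frac6\mu(x+\epsilon)^{-2}$ of $U''=\mu U^2$ satisfy $-U'=\sqrt{2\mu/3}\,U^{3/2}$, which points to $\mu=\frac32$. For $p>\frac32$ the influx should dominate at small scales, unless the solution itself generates a large drift $\chi\nabla v$. Excluding this is the main difficulty, since not even the mass of $u$ is controlled a priori.

Our results answer the main question. We start with the parabolic-elliptic system.

\begin{theorem}\label{T1}
Let $\tau=0$, and assume that either
\begin{enumerate}
\item[(i)] $1<p<\frac32$ and $\mu\ge\frac{n-2}nk$, or
\item[(ii)] $p=\frac32$ and
$\displaystyle \mu>\mu_n(k):=\inf_{r>n/2}\Big\{\frac{(2r+1)^2}{16(r-1)}+\frac{r-1}{r}\,k\Big\}$.
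\end{enumerate}
Then for all admissible data, \eqref{KS} has a unique global classical solution. It is positive for $t>0$ and bounded in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.1]{Le1}, part (i) removes convexity and replaces $p<1+\frac1n$ by $p<\frac32$ in the borderline case. Part (ii) adds the endpoint. Letting $r\downarrow\frac52$ gives $\mu_n(k)\le\frac32+\frac35k$ for $2\le n\le5$.
\end{remark}

The second theorem includes the fully parabolic system and reaches the constant $\frac32$ in every dimension.

\begin{theorem}\label{T2}
Let $\tau\ge0$ and $1<p\le\frac32$. For each $\mu_0>\frac32$ there is $\eta=\eta(\mu_0,\Omega,\beta,\tau)>0$ such that the conclusion of Theorem \ref{T1} holds whenever $\mu\ge\mu_0$ and $|\chi|\alpha\le\eta\mu$.
\end{theorem}

Beyond $p=\frac32$ no amount of damping is sufficient.

\begin{theorem}\label{T3}
Let $p>\frac32$ and $\sigma:=\frac1{p-1}$, and let $\tau\ge0$, $\chi\in\R$, $\mu>0$ be arbitrary. There is $K=K(\Omega,p)>0$ with the following property. For all $\theta\in(0,2)$ and $L>0$ there is $\rho_0>0$ such that, if admissible data satisfy
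\begin{equation}\label{upper}
u_0\le Ld^{-\theta}\ \text{ in }\Omega,\qquad \|v_0\|_{C^1(\bar\Omega)}\le L,
\end{equation}
and
\begin{equation}\label{lower}
\int_{\Omega\cap B_\rho(x_0)}u_0>K\rho^{\,n-\sigma}\quad\text{for some }x_0\in\partial\Omega\text{ and }\rho\in(0,\rho_0],
\end{equation}
then $\Tm\le3\rho^2$ and $\limsup_{t\uparrow\Tm}\|u(t)\|_{L^\infty(\Omega)}=\infty$. Blow-up takes place only on the boundary: with $C=C(\Omega,p)$,
\begin{equation}\label{profile}
u(x,t)\le C\big(\|u_0\|_{L^\infty(\Omega)}+d(x)^{-\sigma}\big)\qquad\text{in }\Omega\times(0,\Tm).
\end{equation}
\end{theorem}

\begin{corollary}\label{C}
Let $p>\frac32$, $1\le q<n(p-1)$ and $\epsilon>0$. Let $(\bar u_0,v_0)$ be admissible, where $\bar u_0\equiv0$ is also allowed. Then there is $0\le\psi\in C_c^\infty(\Omega)$ with $\|\psi\|_{L^q(\Omega)}<\epsilon$ such that the solution with data $(\bar u_0+\psi,v_0)$ blows up before time $\epsilon$.
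\end{corollary}

Finally, a lower bound on $\mu$ is necessary at the endpoint.

\begin{theorem}\label{T4}
Let $\Omega$ be a ball, $\tau=0$, $p=\frac32$ and $0\le\chi\alpha\le1$. If $0<\mu<\frac32+\frac12\chi\alpha$, then some positive, radially symmetric admissible $u_0$ leads to blow-up in finite time.
\end{theorem}

\begin{remark}
In the setting of Theorem \ref{T4} with $n\le5$, blow-up occurs for $\mu<\frac32+\frac12k$, and all solutions are bounded for $\mu>\frac32+\frac35k$. In every dimension, Theorem \ref{T2} becomes false if $\mu_0\le\frac32$ is allowed. We do not determine the exact dividing value of $\mu$ when $p=\frac32$ and $\chi\ne0$, and we prove blow-up at $p=\frac32$ only under the hypotheses of Theorem \ref{T4}.
\end{remark}

Section \ref{S2} contains the local theory and Section \ref{S3} some auxiliary inequalities. We prove $L^r$ bounds in Section \ref{S4} and pass to $L^\infty$ in Section \ref{S5}. Section \ref{S6} contains the estimates that lead to blow-up. The proofs of the theorems are completed in Section \ref{S7}.

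\section{Local well-posedness}\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. In convolutions, functions on $\Omega$ are extended by zero. Let $G(x,y,t)\ge0$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$ of $\Omega$. We use the following known bounds; see \cite{Da} for the upper bound, \cite{EI,WY} for the gradient and \cite{CK} for the lower bound. There are $\kappa,c_G,C_G>0$, depending only on $\Omega$, such that with
\[
g_t(x):=\Big(\frac{\kappa}{\pi t}\Big)^{n/2}e^{-\kappa|x|^2/t}
\]
one has, for $x,y\in\bar\Omega$ and $0<t\le1$,
\begin{gather}
G+\sqrt t\,\big(|\nabla_xG|+|\nabla_yG|\big)\le C_G\,g_t(x-y),\label{G1}\\
G(x,y,t)\ge c_G\,t^{-n/2}\quad\text{if }|x-y|\le2\sqrt t.\label{G2}
\end{gather}
Note that $\int_{\R^n}g_t=1$ and $g_t*g_s=g_{t+s}$. By the semigroup property, $|\nabla_xG|\le C$ for $t\ge1$. By \eqref{G1} (see also Lemma \ref{geom}(a)),
\begin{equation}\label{G3}
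\ib G(x,y,t)\,dS_y\le Ct^{-1/2},\qquad 0<t\le1 .
\end{equation}

For a classical solution put
\[
b:=\chi\nabla v,\qquad V:=a-\mu u,
\]
\[
N(x,t;y,s):=\nabla_yG(x,y,t-s)\cdot b(y,s)+G(x,y,t-s)V(y,s).
\]
Since $b\cdot\nu=0$, Duhamel's formula reads, for $0\le s<t$,
\begin{equation}\label{Du}
\begin{split}
u(x,t)={}&\io G(x,y,t-s)u(y,s)\,dy+\int_s^t\!\!\ib G(x,y,t-t')|u|^p(y,t')\,dS_y\,dt'\\
&+\int_s^t\!\!\io N(x,t;y,t')u(y,t')\,dy\,dt'.
\end{split}
\end{equation}
With the convention $t/\tau=\infty$ for $\tau=0$, we also have
\begin{equation}\label{Dv}
v(t)=e^{\frac t\tau(\Delta-\beta)}v_0+\alpha\int_0^{t/\tau}e^{s(\Delta-\beta)}u(t-\tau s)\,ds.
\end{equation}
Because $\nabla e^{s\Delta}v_0(x)=\io\nabla_xG(x,y,s)(v_0(y)-v_0(x))\,dy$, the kernel bounds give
\begin{equation}\label{gradv}
|\nabla v(t)|\le C\|v_0\|_{C^1}+C\sup_{t'\le t}\|u(t')\|_1
+C\int_0^{\min\{1,t/\tau\}}s^{-1/2}\,g_s*|u(t-\tau s)|\,ds .
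\end{equation}

For $p<2$ the next lemma is essentially \cite[Theorem 2.2]{Le1} and \cite[Lemma 2.1]{Le2}. We recall the standard argument, which works for all $p>1$.

\begin{lemma}\label{local}
For admissible data, \eqref{KS} has a unique maximal classical solution. For every $T<\Tm$, the functions $u,v$, their spatial derivatives up to order two, and $u_t$ are H\"older continuous on $\bar\Omega\times[0,T]$. Both $u$ and $v$ are positive on $\bar\Omega\times(0,\Tm)$. If $\Tm<\infty$, then $\limsup_{t\uparrow\Tm}\|u(t)\|_\infty=\infty$.
\end{lemma}

\begin{proof}
By \eqref{gradv}, formula \eqref{Dv} defines an affine map $u\mapsto\nabla v$ that is Lipschitz in the supremum norm. By \eqref{G1} and \eqref{G3}, the right side of \eqref{Du} with $s=0$ is therefore a contraction on a ball of $C(\bar\Omega\times[0,T])$, where $T$ depends on the data only through an upper bound for $\|u_0\|_\infty+\|v_0\|_{C^1}$.

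The fixed point is a bounded weak solution of a linear problem with bounded coefficients and bounded boundary flux, so it is H\"older continuous. Linear regularity theory \cite{Li} then shows, in turn, that $D^2v$, $\nabla u$, and finally $D^2u$ and $u_t$ are H\"older continuous. Positivity follows from the maximum principle and Hopf's lemma. If $u$ stays bounded, so does $\|v\|_{C^1}$ by \eqref{Dv} and \eqref{gradv}, and the construction can be restarted with a uniform time step.
\end{proof}

From now on $(u,v)$ denotes this solution.

\section{Preliminaries}\label{S3}

Fix $\varphi\in C^\infty(\bar\Omega)$ with $\varphi>0$ in $\Omega$, $\varphi=d$ near $\partial\Omega$ and $|\nabla\varphi|\le1$. At $p=\frac32$ we need the exact leading constant in the trace inequality.

\begin{lemma}\label{trace}
If $m>1$ and $0<f\in C^1(\bar\Omega)$, then
\[
\ib f^m\le m\io f^{m-1}|\nabla f|+\|\Delta\varphi\|_\infty\io f^m .
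\]
\end{lemma}

\begin{proof}
Since $\nabla\varphi=-\nu$ on $\partial\Omega$, the left side equals $-\io\nabla\cdot(f^m\nabla\varphi)$.
\end{proof}

Maximal regularity with an exponential weight was used for chemotaxis systems in \cite{YCJZ}, and for \eqref{KS} in \cite{Le2}.

\begin{lemma}\label{maxreg}
Let $1<q<\infty$. There are $\omega,K_q>0$, depending only on $q,\Omega,\beta,\tau$, such that for $t<\Tm$
\[
\int_0^te^{\omega s}\|v(s)\|_{W^{2,q}}^q\,ds\le K_q\alpha^q\int_0^te^{\omega s}\|u(s)\|_q^q\,ds+K_q\|v_0\|_{W^{2,q}}^q .
\]
\end{lemma}

\begin{proof}
For $\tau=0$ this follows from the elliptic $W^{2,q}$ estimate, with $\omega=1$. For $\tau>0$ take $\omega=\frac{q\beta}{2\tau}$. Then $\tilde v=e^{\omega t/q}v$ solves $\tau\tilde v_t=\Delta\tilde v-\frac\beta2\tilde v+\alpha e^{\omega t/q}u$. The Neumann realization of $-\Delta+\frac\beta2$ in $L^q(\Omega)$ is invertible and has maximal $L^q$ regularity on $(0,\infty)$ \cite{HP}, which is the stated estimate.
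\end{proof}

For $x_0\in\partial\Omega$, let $\Sigma_\rho(x_0)$ be the closed geodesic ball of radius $\rho$ in $\partial\Omega$. As $\partial\Omega$ is smooth and compact, there is $C=C(\Omega)$ such that for $x\in\R^n$, $R,\ell>0$ and $0<\rho\le1$,
\begin{equation}\label{area}
\begin{gathered}
|\Sigma_\rho(x_0)|\ge C^{-1}\rho^{n-1},\qquad |\partial\Omega\cap B_R(x)|\le CR^{n-1},\\
|\{y\in\Omega\cap B_R(x):d(y)<\ell\}|\le C\ell R^{n-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{geom}
Let $0<\rho\le1$. The following hold with $C=C(\Omega)$.
\begin{enumerate}
\item[(a)] If a measure $m\ge0$ satisfies $m(B_R(x))\le AR^{n-1}$ for all $x\in\R^n$ and $R\ge\rho$, then $g_h*m\le CAh^{-1/2}$ for all $h\ge\rho^2$.
\item[(b)] For $R\ge\rho$, the set $\partial\Omega\cap B_R(x)$ is covered by at most $C(R/\rho)^{n-1}$ sets $\Sigma_\rho(x_i)$.
\item[(c)] If $x\in\Sigma_\rho(x_0)$ and $0<\ell\le\rho$, then $|\Sigma_\rho(x_0)\cap\Sigma_\ell(x)|\ge C^{-1}\ell^{n-1}$.
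\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $g_h*m(x)\le Ch^{-n/2}\sum_{j\ge0}e^{-\kappa j^2}m(B_{(j+1)\sqrt h}(x))$.

(b) Take a maximal set of points $x_i\in\partial\Omega\cap B_R(x)$ with mutual geodesic distances greater than $\rho$. The sets $\Sigma_{\rho/2}(x_i)$ are disjoint and lie in $B_{2R}(x)$, so \eqref{area} bounds their number.

(c) Move from $x$ along a shortest geodesic towards $x_0$ by the distance $\ell/2$, stopping at $x_0$ if it is reached earlier. The geodesic ball of radius $\ell/2$ about the resulting point lies in both sets.
\end{proof}

\section{A priori estimates}\label{S4}

We begin with $\tau=0$. The testing procedure is that of \cite{TW,Le1}, and the final passage from $r=\frac n2$ to $r>\frac n2$ follows \cite{HT,KaS,Le1}. The gain in the borderline case comes from using all $L^s$ bounds with $s<\frac n2$ in place of the $L^1$ bound.

\begin{lemma}\label{Lr0}
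Under the hypotheses of Theorem \ref{T1}, $\sup_{t<\Tm}\|u(t)\|_r<\infty$ for some $r>\frac n2$.
\end{lemma}

\begin{proof}
Let $r>1$. Testing the first equation with $u^{r-1}$ gives
\begin{align*}
\frac1r\frac d{dt}\io u^r+(r-1)\io u^{r-2}|\nabla u|^2
={}&\frac{r-1}r\chi\io u^r(\alpha u-\beta v)+\ib u^{r+p-1}\\
&+a\io u^r-\mu\io u^{r+1}.
\end{align*}
We have $\chi\io u^r(\alpha u-\beta v)\le k\io u^{r+1}$. For $\chi\ge0$ this holds because $v\ge0$. For $\chi<0$ it follows from H\"older's inequality and $\beta\|v\|_{r+1}\le\alpha\|u\|_{r+1}$, a consequence of \eqref{Dv}. Lemma \ref{trace} and Young's inequality now yield, for every $\epsilon>0$,
\begin{equation}\label{basic}
\begin{split}
\frac1r\frac d{dt}\io u^r+(r-1-\epsilon)\io u^{r-2}|\nabla u|^2
\le{}&\Big(\frac{r-1}rk-\mu\Big)\io u^{r+1}\\
&+\frac{(r+p-1)^2}{4\epsilon}\io u^{r+2p-2}+C\io(u^{r+p-1}+u^r).
\end{split}
\end{equation}
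We shall use repeatedly that an inequality
\begin{equation}\label{absorb}
\frac d{dt}\io u^r\le-c_1\io u^{m}+C\io(u^{m'}+1),\qquad c_1>0,\quad m>m'\ge r,
\end{equation}
implies $\frac d{dt}\io u^r+\io u^r\le C$, and hence a uniform bound for $\|u\|_r$.

In case (ii), choose $r>\frac n2$ with $\mu>\frac{(2r+1)^2}{16(r-1)}+\frac{r-1}rk$ and take $\epsilon=r-1$. Then \eqref{basic} gives \eqref{absorb} with $m=r+1$ and $m'=r+\frac12$.

In case (i), take $\epsilon=\frac{r-1}2$ to obtain
\begin{equation}\label{sub}
\frac1r\frac d{dt}\io u^r+\frac{2(r-1)}{r^2}\io|\nabla u^{r/2}|^2
\le\Big(\frac{r-1}rk-\mu\Big)\io u^{r+1}+C\io(u^{r+2p-2}+1).
\end{equation}
Since $2p-2<1$, the norm $\|u\|_r$ is bounded whenever $\frac{r-1}rk<\mu$. This finishes the proof if $\mu>\frac{n-2}nk$.

Suppose that $\mu=\frac{n-2}nk$. Then $n\ge3$ and $k>0$, and we have just bounded $\io u^s$ for all $0<s<\frac n2$. For $0<\vartheta\le1$, the H\"older and Sobolev inequalities give
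\begin{equation}\label{sob}
\io u^{r+\vartheta}\le C(\Omega)\Big(\io u^{\vartheta n/2}\Big)^{2/n}\Big(\io|\nabla u^{r/2}|^2+\io u^r\Big).
\end{equation}
First take $r=\frac n2$ and $\vartheta\in(2p-2,1)$. The coefficient of $\io u^{r+1}$ in \eqref{sub} vanishes, and $\io u^{\vartheta n/2}$ is bounded. Thus \eqref{sub} and \eqref{sob} give \eqref{absorb} with $m=r+\vartheta$ and $m'=r+2p-2$. So $\|u\|_{n/2}$ is bounded.

Now \eqref{sob} with $\vartheta=1$ gives $\io u^{r+1}\le C_1(\io|\nabla u^{r/2}|^2+\io u^r)$, with $C_1$ independent of $r$. For $r>\frac n2$ close to $\frac n2$ we have $\frac{r-1}rk-\mu<\frac{2(r-1)}{r^2C_1}$. For such $r$, \eqref{sub} gives \eqref{absorb} with $m=r+1$.
\end{proof}

For Theorem \ref{T2} we remove the boundary influx by a change of unknown modelled on the profiles $\frac6\mu(x+\epsilon)^{-2}$.

\begin{lemma}\label{Lr1}
Let $\tau\ge0$, $1<p\le\frac32$ and $\mu_0>\frac32$. There are $r>n$ and $\eta=\eta(\mu_0,\Omega,\beta,\tau)>0$ such that $\sup_{t<\Tm}\|u(t)\|_r<\infty$ whenever $\mu\ge\mu_0$ and $|\chi|\alpha\le\eta\mu$.
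\end{lemma}

\begin{proof}
Let $A:=6/\mu_0$. Since $A<4$, we can fix $\epsilon>0$ with $(A+\epsilon^2)^{3/2}\le2A$. The function $f(\xi):=1+A(\xi+\epsilon)^{-2}$, $\xi\ge0$, then satisfies
\begin{equation}\label{f}
f(0)^{3/2}\le-f'(0),\qquad 0<f''=\mu_0(f-1)^2\le\mu(f^2-1).
\end{equation}
Put $c_0:=1/f(0)$ and $W(s,w):=wf(s\sqrt w)$ for $s\ge0$, $w>0$. With $\xi=s\sqrt w$,
\[
W_w=1+A\epsilon(\xi+\epsilon)^{-3},\qquad W_s=w^{3/2}f'(\xi),\qquad W_{ss}=w^2f''(\xi).
\]
Hence, with $C=C(\mu_0)$,
\begin{equation}\label{W}
\begin{gathered}
w\le W\le w/c_0,\qquad 1\le W_w\le1/c_0,\qquad W_{ww}\le0,\\
|W_{sw}|\le C\sqrt w,\qquad |W_s|\le C\min\{w^{3/2},\,w/s\}.
\end{gathered}
\end{equation}
Define $w(x,t)\ge c_0$ by
\[
U:=u+1=W(\varphi(x),w(x,t)).
\]
By the implicit function theorem, $w\in C^{2,1}(\bar\Omega\times[0,\Tm))$. On $\partial\Omega$ we have $\varphi=0$ and $\partial_\nu\varphi=-1$, so
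\[
W_w\,\partial_\nu w-f'(0)w^{3/2}=u^p\le U^{3/2}=f(0)^{3/2}w^{3/2}.
\]
By \eqref{f}, this means that $\partial_\nu w\le0$.

In $\Omega$ we have
\begin{gather*}
U_t\le\Delta U-\chi\nabla v\cdot\nabla U+|\chi|U|\Delta v|+(a+2\mu)U-\mu U^2,\\
\Delta U=W_w\Delta w+W_{ww}|\nabla w|^2+2W_{sw}\nabla\varphi\cdot\nabla w+W_{ss}|\nabla\varphi|^2+W_s\Delta\varphi ,
\end{gather*}
and $W_{ss}|\nabla\varphi|^2-\mu U^2\le-\mu w^2$ by \eqref{f}. Dividing by $W_w$ and using \eqref{W} and $w\ge c_0$, we find
\begin{equation}\label{weq}
\begin{split}
w_t\le{}&\Delta w-\chi\nabla v\cdot\nabla w+C_1\sqrt w\,|\nabla w|
+C_1|\chi|\,w\Big(|\Delta v|+\frac{|\nabla v\cdot\nabla\varphi|}\varphi\Big)\\
&-c_0\mu w^2+Cw^{3/2},
\end{split}
\end{equation}
where $C_1$ depends only on $\mu_0$.

Fix $r>n$ with $\frac{C_1^2}{r-1}\le c_0\mu_0$. Let $q:=r+1$, and take $\omega,K_q$ from Lemma \ref{maxreg}. We multiply \eqref{weq} by $w^{r-1}$ and integrate. The boundary term is nonpositive, the transport term equals $\frac\chi r\io w^r\Delta v$, and
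\[
C_1w^{r-\frac12}|\nabla w|\le(r-1)w^{r-2}|\nabla w|^2+\tfrac14c_0\mu\,w^{q}.
\]
Since $\nabla v\cdot\nabla\varphi$ vanishes on $\partial\Omega$, Hardy's inequality gives $\|\varphi^{-1}\nabla v\cdot\nabla\varphi\|_q\le C(\Omega,q)\|v\|_{W^{2,q}}$. Young's inequality therefore leads to
\[
\frac1r\Big(\frac d{dt}+\omega\Big)\io w^r\le-\frac{c_0\mu}2\|w\|_q^q
+C_2|\chi|\alpha\Big(\|w\|_q^q+\alpha^{-q}\|v\|_{W^{2,q}}^q\Big)+C,
\]
with $C_2=C_2(\mu_0,\Omega)$. Multiply by $e^{\omega t}$, integrate, and use Lemma \ref{maxreg} and $u\le w/c_0$. This gives
\[
\frac{e^{\omega t}}r\io w^r(t)\le\Big(C_2|\chi|\alpha(1+K_qc_0^{-q})-\frac{c_0\mu}2\Big)\int_0^te^{\omega s}\|w(s)\|_q^q\,ds+Ce^{\omega t}.
\]
The lemma follows with $\eta:=c_0/\big(2C_2(1+K_qc_0^{-q})\big)$.
\end{proof}

\section{Global boundedness}\label{S5}

The next criterion extends \cite[Theorem 5.1]{Le1} to $p=\frac32$. In place of Moser iteration we use \eqref{Du} on a time interval adapted to the size of $u$.

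\begin{theorem}\label{crit}
Let $\tau\ge0$ and $1<p\le\frac32$. If $\sup_{t<\Tm}\|u(t)\|_r<\infty$ for some $r>\frac n2$, then $\Tm=\infty$ and $\sup_{t>0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty$.
\end{theorem}

\begin{proof}
Since $r>\frac n2$, there is a finite $q>\max\{n,r\}$ with $\frac1r-\frac1q<\frac1n$. From \eqref{gradv} and $\|g_s*u\|_q\le Cs^{-\frac n2(\frac1r-\frac1q)}\|u\|_r$, we see that $\|\nabla v\|_q$ is bounded on $(0,\Tm)$.

Let $T<\Tm$, $M:=\max\{1,\sup_{t\le T}\|u(t)\|_\infty\}$ and $\ell:=\epsilon/M$, where $\epsilon\in(0,1)$. For $0<t\le T$ use \eqref{Du} with $s=\max\{t-\ell,0\}$, and drop the term $-\mu u^2$. By \eqref{G1} and \eqref{G3},
\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\ell^{-\frac n{2r}}+C_1\ell^{\frac12}M^{\frac32}+CM\ell^{\frac12-\frac n{2q}}+aM\ell ,
\]
with constants independent of $T$ and $\epsilon$. Fix $\epsilon$ with $C_1\sqrt\epsilon\le\frac12$. Then
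\[
M\le\tfrac12M+C\big(1+M^{\frac n{2r}}+M^{\frac12+\frac n{2q}}\big).
\]
Both exponents are less than $1$, so $M$ is bounded independently of $T$. Lemma \ref{local}, \eqref{Dv} and \eqref{gradv} give the conclusion.
\end{proof}

\section{Finite-time blow-up}\label{S6}

\subsection{The case $p>\frac32$}

In this subsection $p>\frac32$, so that $\sigma<2$, and the data satisfy \eqref{upper}. Since $d$ is bounded, we may increase $\theta$ and $L$ and assume that $\max\{1,\sigma\}<\theta<2$. Put $\delta:=\frac{2-\theta}4$ and
\[
[f]_h:=\sup_{x\in\R^n}(g_h*|f|)(x),\qquad h>0 .
\]
For $0<T<\Tm$ we measure the coefficients $b=\chi\nabla v$ and $V=a-\mu u$ by
\[
Q(T):=\sup\Big\{h^{\frac12-\delta}[b(t)]_h+h^{1-\delta}[V(t)]_h:\ t\ge0,\ h>0,\ t+h\le T\Big\}.
\]
The expression in braces is continuous in $(t,h)$ and extends continuously by zero to $h=0$. Hence $Q$ is continuous and $Q(0+)=0$.

We shall prove that, for small $T$, the bound $Q(T)\le1$ implies $Q(T)\le\frac12$. The reason is that the solution exists up to time $T$. This fact alone limits the boundary influx at earlier times, and the influx in turn controls $u$ and $\nabla v$.

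The first step is a perturbation series of the kind used for drifts of Kato type by Zhang \cite{Zh}. What matters here is that at time $t'$ it involves only the scales $h\le T-t'$.

\begin{lemma}\label{kernel}
There is $T_1=T_1(\Omega,\delta)\in(0,1]$ with the following property. Suppose that
\begin{equation}\label{H}
0<T\le T_1,\qquad T<\Tm,\qquad Q(T)\le1 .
\end{equation}
Then there is a kernel $\Gamma$ such that, for $0\le s<t\le T$ and $x,y\in\bar\Omega$,
\begin{gather}
u(x,t)=\io\Gamma(x,t;y,s)u(y,s)\,dy+\int_s^t\!\!\ib\Gamma(x,t;y,t')u^p(y,t')\,dS_y\,dt',\label{rep}\\
0\le\Gamma(x,t;y,s)\le2C_G\,g_{t-s}(x-y),\label{Gup}\\
\Gamma(x,t;y,s)\ge\tfrac12c_G(t-s)^{-n/2}\quad\text{if }|x-y|\le2\sqrt{t-s}.\label{Glow}
\end{gather}
\end{lemma}

\begin{proof}
For $s<t'<t$, completing the square gives
\[
g_{t-t'}(x-z)\,g_{t'-s}(z-y)=g_{t-s}(x-y)\,g_h(z-z_*),\qquad h=\frac{(t-t')(t'-s)}{t-s},
\]
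with $z_*$ independent of $z$. Since $t'+h\le t\le T$, we may use $Q(T)\le1$. Together with \eqref{G1} this yields
\begin{equation}\label{3G}
\io|N(x,t;z,t')|\,g_{t'-s}(z-y)\,dz\le C_G\,g_{t-s}(x-y)\Big((t-t')^{-\frac12}h^{\delta-\frac12}+h^{\delta-1}\Big).
\end{equation}
The integral of the right side over $t'\in(s,t)$ equals $C_1(t-s)^\delta g_{t-s}(x-y)$, with a finite $C_1=C_1(\Omega,\delta)$. Define $\Gamma_0(x,t;y,s):=G(x,y,t-s)$ and
\[
\Gamma_{j+1}(x,t;y,s):=\int_s^t\!\!\io N(x,t;z,t')\,\Gamma_j(z,t';y,s)\,dz\,dt'.
\]
By induction, $|\Gamma_j|\le C_G(C_1T^\delta)^jg_{t-s}(x-y)$. Each $\Gamma_j$ is also continuous in $y\in\bar\Omega$. Indeed, by \eqref{3G} the contribution of $t'$ near $s$ is uniformly small, and dominated convergence applies to the rest. If $T_1$ is small, $\Gamma:=\sum_{j\ge0}\Gamma_j$ is therefore continuous in $y$ and satisfies the upper bound in \eqref{Gup}. By \eqref{G2} it also satisfies \eqref{Glow}.

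Write \eqref{Du} as $u=F+\mathcal Nu$, where $\mathcal Nu$ is the last term. Then $u=\sum_{j<J}\mathcal N^jF+\mathcal N^Ju$ for every $J$. By Fubini's theorem, $\mathcal N^jF$ is the right side of \eqref{rep} with $\Gamma_j$ in place of $\Gamma$. As $b$ and $V$ are bounded on $\bar\Omega\times[0,T]$, we have $\io|N(x,t;z,t')|\,dz\le C(t-t')^{-1/2}$, with a constant depending on the solution. Iterating this Volterra bound shows that $\mathcal N^Ju\to0$ uniformly. This proves \eqref{rep}.

Finally, let $0\le\psi\in C_c^\infty(\Omega)$. The linear problem
\[
w_t=\Delta w-\nabla\cdot(bw)+Vw,\qquad\partial_\nu w=0,\qquad w(s)=\psi
\]
has H\"older continuous coefficients, so it has a nonnegative classical solution. The same iteration gives $w(x,t)=\io\Gamma(x,t;y,s)\psi(y)\,dy$. Since $\psi$ is arbitrary and $\Gamma$ is continuous in $y$, we conclude that $\Gamma\ge0$.
\end{proof}

For the heat equation in a half-space, a necessary condition for solvability of the following form, on the initial data, is due to Hisa and Ishige \cite{HI}. We need it in the presence of $b$ and $V$, and for the boundary flux as well.

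\begin{lemma}\label{nec}
There is $K=K(\Omega,p)$ such that, if \eqref{H} holds, $x_0\in\partial\Omega$, $s\ge0$, $\rho>0$ and $s+3\rho^2\le T$, then
\[
I:=\int_{\Omega\cap B_\rho(x_0)}u(y,s)\,dy+\int_s^{s+\rho^2}\!\!\int_{\Sigma_\rho(x_0)}u^p\,dS\,dt'\le K\rho^{\,n-\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma:=\Sigma_\rho(x_0)$, $f(t):=\min_\Sigma u(\cdot,t)$ and $t_1:=s+2\rho^2$. We apply \eqref{rep} with $x\in\Sigma$ and $t\in[t_1,t_1+\rho^2]$. By \eqref{Glow}, $\Gamma\ge\frac12c_G(3\rho^2)^{-n/2}$ on both domains of integration in $I$. For $t'\in(t_1,t)$ put $\ell=\sqrt{t-t'}\le\rho$. Then \eqref{Glow} and Lemma \ref{geom}(c) give
\[
\int_\Sigma\Gamma(x,t;y,t')\,dS_y\ge C^{-1}\ell^{-1}\ge C^{-1}\rho^{-1}.
\]
All other contributions to \eqref{rep} are nonnegative. Hence, with $c_1=c_1(\Omega)>0$,
\[
f(t)\ge Y(t):=c_1\rho^{-n}I+\frac{c_1}\rho\int_{t_1}^tf(t')^p\,dt',\qquad t\in[t_1,t_1+\rho^2].
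\]
On this interval $Y$ is positive and finite, and $Y'\ge c_1\rho^{-1}Y^p$. Integration gives $Y(t_1)^{1-p}\ge(p-1)c_1\rho$, which is the claim.
\end{proof}

\begin{lemma}\label{morrey}
If \eqref{H} holds, then the bound \eqref{profile} is valid for $0<t\le T$, and
\begin{equation}\label{ubound}
[u(t)]_h\le Ch^{-\frac12}\min\{h,T-t\}^{\frac{1-\theta}2}\qquad\text{for }0\le t<T,\ h>0,
\end{equation}
with $C=C(\Omega,p,\theta,L)$.
\end{lemma}

\begin{proof}
For $T'\in(0,T]$ and $j\ge0$ put
\[
s_j:=\big(1-(\tfrac23)^j\big)T',\qquad \rho_j^2:=s_{j+1}-s_j=\tfrac13(T'-s_j).
\]
Let $m_j$ be the measure on $\partial\Omega$ with density $\int_{s_j}^{s_{j+1}}u^p\,dt'$. Since $s_j+3\rho_j^2=T'\le T$, Lemmas \ref{nec} and \ref{geom}(b) give $m_j(B_R(x))\le C\rho_j^{1-\sigma}R^{n-1}$ for $R\ge\rho_j$. By Lemma \ref{geom}(a),
\begin{equation}\label{mj}
g_H*m_j\le C\rho_j^{1-\sigma}H^{-1/2}\qquad\text{for }H\ge\rho_j^2 .
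\end{equation}

To prove \eqref{profile}, take $T'=t$. For $t'\in[s_j,s_{j+1}]$ we have $2\rho_j^2\le t-t'\le3\rho_j^2$. Hence, for $y\in\partial\Omega$,
\[
g_{t-t'}(x-y)\le Ce^{-\kappa d(x)^2/(6\rho_j^2)}\,g_{6\rho_j^2}(x-y).
\]
By \eqref{rep} with $s=0$, \eqref{Gup} and \eqref{mj},
\[
u(x,t)\le C\|u_0\|_\infty+C\sum_{j\ge0}\rho_j^{-\sigma}e^{-\kappa d(x)^2/(6\rho_j^2)} .
\]
As $(\rho_j)$ is a geometric sequence, the sum is at most $Cd(x)^{-\sigma}$.

To prove \eqref{ubound}, let $\ell:=\min\{h,T-t\}$ and take $T'=t+\ell$. By \eqref{rep} and \eqref{Gup},
\begin{equation}\label{conv}
g_h*u(t)\le C\,g_{h+t}*u_0+C\int_0^t\!\!\ib g_{h+t-t'}(\cdot-y)\,u^p(y,t')\,dS_y\,dt'.
\end{equation}
Only the intervals $[s_j,s_{j+1}]$ with $s_j<t$ contribute to the last term. For these $j$ we have $3\rho_j^2>\ell$, and $H_j:=h+t-s_j$ satisfies $H_j\ge\max\{h,3\rho_j^2\}$. For $t'\in[s_j,s_{j+1}]$ it follows that $\frac23H_j\le h+t-t'\le H_j$, and so $g_{h+t-t'}\le Cg_{H_j}$. We use \eqref{mj}, $\rho_j\le1$ and $\theta>\max\{1,\sigma\}$ to bound the last term of \eqref{conv} by
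\[
Ch^{-\frac12}\sum_{j:\ 3\rho_j^2>\ell}\rho_j^{1-\theta}\le Ch^{-\frac12}\ell^{\frac{1-\theta}2}.
\]

For the first term let $\rho^2:=\ell/3$ and $R\ge\rho$. By Lemma \ref{geom}(b), applied with $\rho/2$ and $2R$, the set $\Omega\cap B_R(x)\cap\{d<\rho/2\}$ is covered by at most $C(R/\rho)^{n-1}$ balls $B_\rho(x_i)$ with $x_i\in\partial\Omega$. By Lemma \ref{nec} with $s=0$, the integral of $u_0$ over this set is at most $C\rho^{1-\sigma}R^{n-1}$. On the rest of $\Omega\cap B_R(x)$ we use \eqref{upper}, and apply \eqref{area} to the layers $2^{i-1}\rho\le d<2^i\rho$, $i\ge0$. This gives at most $CL\rho^{1-\theta}R^{n-1}$. Lemma \ref{geom}(a) now shows that $g_{h+t}*u_0\le C\rho^{1-\theta}h^{-1/2}$, and \eqref{ubound} follows.
\end{proof}

\begin{lemma}\label{close}
There is $T_0\in(0,T_1]$, depending only on $\Omega,\theta,L$ and the parameters of \eqref{KS}, such that $Q(T)\le\frac12$ whenever $0<T\le T_0$ and $T<\Tm$.
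\end{lemma}

\begin{proof}
Assume \eqref{H}, and let $t+h\le T$. By \eqref{ubound},
\[
[u(t')]_H\le CH^{-\frac12}h^{\frac{1-\theta}2}\qquad\text{for }t'\le t,\ H\ge h .
\]
In particular, $[V(t)]_h\le Ch^{-\theta/2}$ and $\|u(t')\|_1\le C[u(t')]_1\le Ch^{\frac{1-\theta}2}$. Convolving \eqref{gradv} with $g_h$, we obtain
\[
[b(t)]_h\le Ch^{\frac{1-\theta}2}\Big(1+\int_0^1s^{-\frac12}(s+h)^{-\frac12}\,ds\Big)\le Ch^{\frac{1-\theta}2}\ln\frac eh .
\]
Since $1-\frac\theta2=2\delta$, it follows that $Q(T)\le C\sup_{0<h\le T}h^\delta\ln\frac eh$. Here $C$ depends only on the quantities listed in the lemma. Choose $T_0$ so that the right side is at most $\frac12$ for $T\le T_0$. Then, for $T\le T_0$ with $T<\Tm$, the function $Q$ takes no value in $(\frac12,1]$. As $Q$ is continuous and $Q(0+)=0$, the lemma follows.
\end{proof}

\subsection{The case $p=\frac32$}

In this subsection we assume the hypotheses of Theorem \ref{T4}, with $\Omega=B_R(0)$. Thus $k=\chi\alpha\in[0,1]$. We apply the maximum principle to $|\nabla\ln u|^2-cu$ for a suitable constant $c$. The use of such auxiliary functions is classical; see \cite{Sp,FM}.

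\begin{lemma}\label{choice}
There is $c\in(-2,1)$ such that
\[
\lambda:=1+\frac c2+k-\mu>0,\qquad A_0:=c+2k-\mu\le0,\qquad A_1:=A_0-\frac{c^2}4+\frac{c(\mu-k)}2\le0 .
\]
\end{lemma}

\begin{proof}
Note that $\mu<2$. If $\mu<2k$, take $c=\mu-2k$. Then $\lambda=1-\frac\mu2$, $A_0=0$ and $A_1=\frac{c\mu}4<0$. If $2k\le\mu<1+k$, take $c=0$. If $1+k\le\mu<\frac{3+k}2$, the value $c=2(\mu-k-1)\in[0,1)$ gives $\lambda=0$, $A_0=\mu-2<0$ and $A_1=2\mu-k-3<0$. A slightly larger $c$ then has all the required properties.
\end{proof}

Since $c>-2$, we can fix $\lambda_1$ with $\max\{0,k-\mu\}<\lambda_1<\lambda$. For $0<\epsilon<1$ let
\begin{equation}\label{data}
u_0(x):=\Big(\epsilon+\frac{R^2-|x|^2}{4R}\Big)^{-2}.
\end{equation}
Then $\nabla u_0=u_0^{3/2}x/R$, so $u_0$ is admissible. By uniqueness the solution is radial. Let $M(t)$ be the value of $u(\cdot,t)$ on $\partial\Omega$. Then $M\in C^1([0,\Tm))$, $M(0)=\epsilon^{-2}$ and $\|u_0\|_1\le CM(0)^{1/2}$.

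\begin{lemma}\label{ode}
If $\epsilon$ is small enough, then $M'\ge\lambda_1M^2$ on $[0,\Tm)$.
\end{lemma}

\begin{proof}
Let $t_*\in[0,\Tm)$ be such that $M'\ge\lambda_1M^2$ on $(0,t_*]$; this is no restriction if $t_*=0$. By continuity it suffices to prove that $M'(t_*)>\lambda_1M(t_*)^2$. We work on $[0,t_*]$, where $M$ is nondecreasing and $M\ge\epsilon^{-2}$. All constants below are independent of $\epsilon$ and $t_*$. Put $\varrho=|x|$, $z=\ln u$ and $\mathcal L=\partial_t-\Delta+\chi\nabla v\cdot\nabla$. Then
\begin{equation}\label{Lz}
\mathcal Lu=uF,\qquad\mathcal Lz=|\nabla z|^2+F,\qquad F:=(k-\mu)u+a-\chi\beta v .
\end{equation}

\emph{Step 1: bounds for $u$ and $v$.} For small $\epsilon$ we have $\lambda_1M^2\ge(k-\mu)M^2+aM$, while $\mathcal Lu\le(k-\mu)u^2+au$. Since $u\le M$ on the parabolic boundary, the maximum principle gives $u\le M$. The mass $y=\io u$ therefore satisfies $y'\le CM^{3/2}-\mu|\Omega|^{-1}y^2$. As $M$ is nondecreasing, $y\le CM^{3/4}$. Elliptic regularity gives
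\begin{equation}\label{vsmall}
\|v\|_{C^1}\le C\|u\|_{2n}\le CM^{1-\frac1{2n}}y^{\frac1{2n}}\le CM^{1-\frac1{8n}} .
\end{equation}
Moreover, $\varrho^{n-1}v_\varrho=\int_0^\varrho s^{n-1}(\beta v-\alpha u)\,ds\le\frac\beta n\|v\|_\infty\varrho^n$, so that
\begin{equation}\label{vrr}
v_{\varrho\varrho}=\beta v-\alpha u-\frac{n-1}\varrho v_\varrho\ge-\alpha u-\beta\|v\|_\infty .
\end{equation}

\emph{Step 2: the function $P:=|\nabla z|^2-cu$ satisfies $P\le(1-c)M$.} On $\partial\Omega$ we have $|\nabla z|^2=M$, so equality holds there. At $t=0$ we have $|\nabla z|^2\le u_0\le M(0)$, so the inequality holds. Suppose that it fails somewhere. Then for some $\epsilon'\in(0,1)$ there is a first time, necessarily positive, at which $P-(1-c)M$ reaches the value $\epsilon'$, and it does so at an interior point. By interior Schauder estimates, $P$ is of class $C^{2,1}$ near this point. At this point
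\begin{equation}\label{touch}
\nabla P=0,\qquad\mathcal LP\ge(1-c)M',\qquad u<|\nabla z|^2=(1-c)M+cu+\epsilon'\le4M .
\end{equation}
In particular $\nabla z\ne0$, and hence $x\ne0$. Differentiating \eqref{Lz} gives
\begin{align*}
\mathcal LP={}&-2|D^2z|^2-2\chi D^2v(\nabla z,\nabla z)+2\nabla z\cdot\nabla|\nabla z|^2\\
&+2(k-\mu)u|\nabla z|^2-2\chi\beta\nabla v\cdot\nabla z-cuF .
\end{align*}
The identity $\nabla P=0$ reads $\nabla|\nabla z|^2=2D^2z\,\nabla z=cu\nabla z$, and therefore $|D^2z|^2\ge c^2u^2/4$. By radial symmetry, $D^2v(\nabla z,\nabla z)=v_{\varrho\varrho}|\nabla z|^2$. Using $\chi\ge0$, \eqref{vrr}, \eqref{touch} and Lemma \ref{choice}, we obtain
\begin{align*}
\mathcal LP&\le2A_0u|\nabla z|^2-\Big(\frac{c^2}2+c(k-\mu)\Big)u^2+CM(1+\|v\|_{C^1})\\
&\le2A_1u^2+CM(1+\|v\|_{C^1})\le CM^{2-\frac1{8n}},
\end{align*}
where the last step uses \eqref{vsmall}. For small $\epsilon$ this contradicts $\mathcal LP\ge(1-c)\lambda_1M^2$.

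\emph{Step 3: growth at the boundary.} By Step 2, $P(\cdot,t_*)$ attains its maximum at $\varrho=R$. There $z_\varrho=\sqrt M$ and $0\le P_\varrho=z_\varrho(2z_{\varrho\varrho}-cM)$, so $z_{\varrho\varrho}\ge cM/2$. We evaluate \eqref{Lz} at $\varrho=R$, where $\nabla v=0$:
\[
\frac{M'}M=z_{\varrho\varrho}+\frac{n-1}Rz_\varrho+z_\varrho^2+F\ge\lambda M-CM^{1-\frac1{8n}} .
\]
For small $\epsilon$ the right side exceeds $\lambda_1M$, as required.
\end{proof}

\section{Proof of main theorems}\label{S7}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Lemma \ref{local} gives a unique maximal solution, positive for $t>0$. Lemmas \ref{Lr0} and \ref{Lr1}, respectively, bound $u$ in $L^r(\Omega)$ for some $r>\frac n2$. Theorem \ref{crit} then shows that the solution is global and bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $K$ from Lemma \ref{nec} and $T_0$ from Lemma \ref{close}, and set $\rho_0:=\sqrt{T_0/3}$. Suppose that $\Tm>3\rho^2$. By Lemma \ref{close}, condition \eqref{H} holds with $T=3\rho^2$. Lemma \ref{nec} with $s=0$ then contradicts \eqref{lower}. Hence $\Tm\le3\rho^2\le T_0$, and $u$ is unbounded by Lemma \ref{local}. By Lemma \ref{close} again, \eqref{H} holds for every $T\in(0,\Tm)$, so \eqref{profile} follows from Lemma \ref{morrey}.
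\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Fix $x_0\in\partial\Omega$ and $0\le\Psi\in C_c^\infty(B_{1/4}(0))$ with $\int\Psi=2K$. Let
\[
\psi(x):=\rho^{-\sigma}\,\Psi\Big(\frac{x-x_0}\rho+\frac{\nu(x_0)}2\Big).
\]
For small $\rho$, the support of $\psi$ is a compact subset of $\Omega\cap B_\rho(x_0)$. Thus $(\bar u_0+\psi,v_0)$ is admissible and satisfies \eqref{lower}. Since $\psi\le\|\Psi\|_{L^\infty}d^{-\sigma}$, condition \eqref{upper} holds with $\theta=\sigma$ and with $L$ independent of $\rho$. Theorem \ref{T3} gives $\Tm\le3\rho^2$ for all small $\rho$. Finally, $\|\psi\|_q=C\rho^{\frac nq-\sigma}\to0$ as $\rho\to0$, because $q<n(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $u_0$ as in \eqref{data} with $\epsilon$ small. Lemma \ref{ode} gives $\Tm\le\epsilon^2/\lambda_1$, and $u$ is unbounded by Lemma \ref{local}.
\end{proof}

\end{document}
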